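# The five totally disconnected Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exactly five spaces occur as totally disconnected Morse boundaries of finitely generated groups: the empty set, two points, the Cantor set, the ω-Cantor space, and one non-σ-compact space Ω. This completes the classification begun by Charney, Cordes and Sisto. We also answer their question about Cantor subspaces: every Morse boundary of a group with more than two points contains one. Finally, the Morse boundary of a group is a regular space if and only if it is σ-compact.

## 1. Introduction

Throughout, $G$ is a finitely generated group and $\partial_*G$ is its Morse boundary with the direct limit topology [Co].

### Previous results

An *ω-Cantor space* is the direct limit of an increasing sequence of Cantor sets, each with empty interior in the next. Charney, Cordes and Sisto showed that this space is unique, and proved the following.

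**Theorem** ([CCS, Theorem 1.4 and §4]). *If $\partial_*G$ is σ-compact, has totally disconnected Morse strata, and contains a Cantor set, then it is a Cantor set or an ω-Cantor space.*

They asked whether a non-compact Morse boundary of a group can fail to contain a Cantor set. The main developments since then are these.

* Zbinden [Z2] constructed groups whose Morse boundary is not σ-compact.
* Abbott and Zbinden [AZ, Theorem 1.1], building on [HSZ], proved that three conditions are equivalent: $\partial_*G$ is σ-compact; it is a direct limit of countably many strata; $G$ is Morse local-to-global. Their Corollary 1.2 provides a stable free subgroup, and so settles the Cantor set question in the σ-compact case.
* For general $G$, Liu [L] showed that $\partial_*G$ has $0$, $2$ or infinitely many points. Han and Liu [HL] showed that an infinite Morse boundary is uniformly perfect. Their definition allows nearby points to lie in a larger stratum, so it does not directly give a compact perfect subset.

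To my knowledge, the homeomorphism type of a non-σ-compact Morse boundary had not been determined for any group.

### New results

Let $\mathbb N=\{0,1,\dots\}$ and $Q=\{0,1\}^{\mathbb N^3}$. For $q\in Q$ put
$$\mu_i(q)=\sup\{j: q(i,j,k)=1\text{ for some }k\},\qquad \sup\emptyset=0 .$$
For $f\in\mathbb N^{\mathbb N}$, the set $Q_f=\{q:\mu_i(q)\le f(i)\text{ for all }i\}$ is a Cantor set. Define
$$\Omega=\varinjlim_f Q_f .$$
Thus Ω is the countable power of the ω-Cantor space, with the compactly generated topology.

**Theorem A.** *Suppose that $\partial_*G$ is totally disconnected, or just that all its strata are. Then $\partial_*G$ is homeomorphic to exactly one of the following: the empty set, two points, the Cantor set, the ω-Cantor space, Ω. All five occur.*

**Theorem B.** *If $G$ is not virtually cyclic and $\partial_*G\neq\emptyset$, then $\partial_*G$ contains a Cantor set.*

**Theorem C.** *For every $G$, exactly one of the following holds.*

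1. *$\partial_*G$ is the direct limit of countably many strata. It is then σ-compact, normal and paracompact.*
2. *$\partial_*G$ contains a closed copy of Ω. It is then neither σ-compact nor regular.*

Together with [AZ], Theorem C shows that *$G$ is Morse local-to-global if and only if $\partial_*G$ is regular.*

### Method and credits

The main idea comes from Zbinden's work on free products [Z1]. She runs a back-and-forth construction that controls Morse gauges in both directions, even though the gauges are not linearly ordered. To do so, she translates a fixed Morse line by a group element $g$ and keeps the half that does not backtrack towards the identity. The resulting boundary point is close to $g$ and is as Morse as $g$ is.

We replace the two ends of her line by two disjoint copies of the universal object $Q$ (Section 6). The back-and-forth then produces a homeomorphism of boundaries, where in [Z1] one is given.

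Several other ideas have precedents. Extending embeddings alternately along a direct limit goes back to Sakai [Sa]; compare also [CCS, §3]. Our recurrence condition is a variant of those in [DMS, ADT], and is close in spirit to the intersection function of [AZ]. That paper also concatenates prescribed Morse segments into a single Morse quasi-geodesic. Our condition $(*)$ plays the role of the IPSC condition of [Z2, AZ]. Non-regularity of spaces like Ω was discovered by Schröder [Sc].

## 2. A characterisation of Ω

A **graded space** is a set $X$ with functions $\mu_i:X\to\mathbb N\cup\{\infty\}$, $i\in\mathbb N$, and a cover by subsets called **charts**, directed under inclusion. We require that:

* each chart has a compact metrizable topology, and inclusions of charts are continuous;
* each $\mu_i$ is lower semicontinuous on each chart;
* each **stratum** $X_f=\{x:\mu_i(x)\le f(i)\text{ for all }i\}$, $f\in\mathbb N^{\mathbb N}$, lies in a chart.

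The **core** of $X$ is $|X|=\varinjlim X_f$. The strata are closed subspaces of the core. A **piece** is a closed subset of a chart. A **graded compactum** is a graded space with only one chart. Pieces are graded compacta. So is $Q$, and $|Q|=\Omega$.

A sequence $(x_n)$ is **tempered** if $\limsup_n\mu_i(x_n)<\infty$ for every $i$. Its terms need not lie in the core. A **graded embedding** of a graded compactum $K$ in $X$ is a continuous injection $h$ into a chart such that $(x_n)$ is tempered if and only if $(h(x_n))$ is.

**Lemma 2.1.** *For a graded embedding $h:K\to X$, every $h(K_f)$ and every $h^{-1}(X_f)$ lies in a stratum. Hence $h$ restricts to a closed embedding $|K|\to|X|$.*

*Proof.* A set lies in a stratum if and only if all its sequences are tempered. This gives the first claim and the continuity of $|K|\to|X|$. Let $S\subset|K|$ be closed. If $h^{-1}(X_f)\subset K_{f'}$, then $h(S)\cap X_f=h(S\cap K_{f'})\cap X_f$ is compact. So $h(S)$ is closed. ∎

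Write $Q_0$ for the Cantor set in $Q$ on which all $\mu_i$ vanish.

**Lemma 2.2.**

(a) *Every totally disconnected graded compactum $K$ has a topological embedding $\iota:K\to Q$ preserving all $\mu_i$.*

(b) *For every neighbourhood $U$ of a point $q_*\in Q_0$, there is a topological embedding $Q\to U$ preserving all $\mu_i$.*

*Proof.* (a) For $j\ge1$, write the open set $\{\mu_i\ge j\}$ as a union of clopen sets $W_{ijk}$, $k\in\mathbb N$. Let the sets $W_{i0k}$ run through a base of clopen sets. Put $\iota(x)(i,j,k)=1$ exactly when $x\in W_{ijk}$.

(b) Fix a large $N$. Send $q$ to the array whose entry at $(i,j,k)$ is $q_*(i,j,k)$ for $k<N$, and $q(i,j,k-N)$ for $k\ge N$. ∎

We consider two properties of a graded space $X$.

**(Z)** There are countably many totally disconnected pieces such that each stratum lies in one of them.

**(I)** Let $L$ be a chart and let $V_m\subset L$, $m\in\mathbb N$, be non-empty sets with $\operatorname{diam}V_m\to0$. Then there are a chart $L'\supset L$ and topological embeddings $\psi_m:Q\to L'\setminus L$ with the following properties, for all sequences $m_n\in\mathbb N$ and $q_n\in Q$.

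* **(I1)** $\operatorname{diam}(V_m\cup\psi_m(Q))\to0$.
* **(I2)** If $(\psi_{m_n}(q_n))$ is tempered, so is $(q_n)$.
* **(I3)** Suppose that $(q_n)$ is tempered, and that either $(m_n)$ is constant or there is a tempered sequence $v_n\in V_{m_n}$. Then $(\psi_{m_n}(q_n))$ is tempered.

By compactness, the choice of metrics on the charts is immaterial.

In (I) we can also make the sets $\psi_m(Q)$ pairwise disjoint. Choose $q_m\in Q_0$ inductively so that the points $\psi_m(q_m)$ are distinct. These points lie outside $L$ and accumulate only on $L$, so they have pairwise disjoint neighbourhoods. Now precompose each $\psi_m$ with a map from Lemma 2.2(b).

**Proposition 2.3.** *Let $X$ satisfy (I). Let $K$ be a totally disconnected graded compactum and $A\subset K$ a non-empty closed set. Then every graded embedding $h:A\to X$ extends to a graded embedding $K\to X$.*

*Proof.* Fix a metric on $K$ and a chart $L\supset h(A)$. Partition $K\setminus A$ into non-empty clopen subsets $U_m$ of $K$ such that either there are finitely many, or both $\operatorname{diam}U_m$ and $d(U_m,A)$ tend to $0$. In the finite case, take all $V_m$ to be one fixed singleton in $L$.

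In the infinite case we choose the $V_m$ as follows. For a finite sequence $\tau=(\tau_0,\dots,\tau_l)$, let $K_\tau$ be the compact set $\{\mu_i\le\tau_i\text{ for }i\le l\}$. Put $r_\tau(m)=d(U_m,A\cap K_\tau)$ if $U_m$ meets $K_\tau$, and $r_\tau(m)=0$ otherwise. Here $d(\cdot,\emptyset)=\infty$. As $m\to\infty$, points of $U_m\cap K_\tau$ can accumulate only on $A\cap K_\tau$. Hence $r_\tau(m)\to0$.

There are only countably many $\tau$. So there are finite numbers $r(m)\ge d(U_m,A)$, tending to $0$, such that for each $\tau$ we have $r(m)\ge r_\tau(m)$ for all large $m$. Put
$$A_m=\{a\in A:d(a,U_m)\le r(m)\},\qquad V_m=h(A_m).$$
These sets are non-empty and their diameters tend to $0$. For each $\tau$ and all large $m$,
$$U_m\cap K_\tau\ne\emptyset\ \Longrightarrow\ A_m\cap K_\tau\neq\emptyset. \tag{2.1}$$

Take $\psi_m$ from (I), with disjoint images, and take $\iota$ from Lemma 2.2(a). Define $\bar h=h$ on $A$ and $\bar h=\psi_m\circ\iota$ on $U_m$. This map is injective, and it is continuous by (I1).

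It remains to show that $(x_n)$ is tempered if and only if $(\bar h(x_n))$ is. A non-tempered sequence has a subsequence on which some $\mu_i$ tends to infinity. So, passing to subsequences, it suffices to treat three cases: all $x_n$ lie in $A$; all lie in one $U_m$; or $x_n\in U_{m_n}$ with $m_n\to\infty$. The first two cases follow from the hypothesis on $h$, (I2) and (I3). In the third case, (I2) gives one implication.

For the other, let $(x_n)$ be tempered and choose $f(i)\ge\limsup_n\mu_i(x_n)$. By (2.1), for each $l$ the set $A_{m_n}$ meets $K_{(f(0),\dots,f(l))}$ for all large $n$. Letting $l$ grow slowly with $n$, we obtain a tempered sequence $a_n\in A_{m_n}$. Then $h(a_n)\in V_{m_n}$ is tempered, and (I3) applies. ∎

**Theorem 2.4.** *If a non-empty graded space $X$ satisfies (Z) and (I), then $|X|\cong\Omega$.*

*Proof.* We first show that any two such spaces $X,X'$ have homeomorphic cores. The cores are non-empty by (I3). Start by matching one point of $|X|$ with one point of $|X'|$.

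Suppose we have a graded embedding of a totally disconnected piece $A\subset X$ onto a piece $A'\subset X'$. Let $Z$ be the next piece in the list (Z) for $X$. By the closed sum theorem for dimension zero, $A\cup Z$ is a totally disconnected piece. Proposition 2.3 extends our map over $A\cup Z$. Now do the same for the inverse map and the next piece in the list for $X'$, and continue alternately.

The union of these maps is a bijection between sets containing the two cores. Every stratum on either side is covered at a finite stage. By Lemma 2.1, the bijection and its inverse map each stratum continuously into a stratum. Hence $|X|\cong|X'|$.

It remains to find one example with core Ω. Take $\{q\in Q:\mu_0(q)<\infty\}$, with charts $L_c=\{\mu_0\le c\}$. The charts witness (Z).

For (I), let $V_m\subset L_c$. Choose $N_m\to\infty$ so that all elements of $V_m$ agree on the box $\{i,j,k<N_m\}$. Let $p_m$ have these common values on the box and vanish elsewhere. Obtain $\psi_m(q)$ from $p_m$ by putting a $1$ at $(0,c+1,N_m)$, and putting $q(i,j,k)$ at $(i+1,j,k+N_m)$ for all $i,j,k$. Then (I1) holds, and
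$$\mu_0(\psi_m(q))=c+1,\qquad \mu_{i+1}(\psi_m(q))=\max\{\mu_{i+1}(p_m),\mu_i(q)\}.$$
Each $\mu_i(p_m)$ is finite, and is at most $\mu_i(v)$ for every $v\in V_m$. This gives (I2) and (I3), with $L'=L_{c+1}$. ∎

**Lemma 2.5.** *Ω is totally disconnected, but is neither σ-compact nor regular.*

*Proof.* Ω injects continuously into $Q$, so it is totally disconnected.

A sequence in Ω on which some $\mu_i$ tends to infinity meets each stratum in a finite set, so it is closed and discrete. Thus each $\mu_i$ is bounded on each compact set. Given compact sets $K_0,K_1,\dots$, choose $q\in\Omega$ such that $\mu_i(q)$ exceeds all values of $\mu_i$ on $K_i$, for every $i$. Then $q$ lies in no $K_i$. So Ω is not σ-compact.

For $s\in\mathbb N^{\mathbb N}$, set $s(-1)=0$ and let $a(s)$ be the array with ones exactly at $(i,s(i-1),s(i))$, $i\in\mathbb N$. Let $A$ be the set of all $a(s)$. Then $A\cap Q_f$ is a continuous image of the compact set $\{s:s(i)\le f(i+1)\text{ for all }i\}$. So $A$ is closed, and it misses the zero array.

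Let $V$ be an open neighbourhood of the zero array. We choose $s$ inductively so that every finite truncation of $a(s)$ lies in $V$. Suppose $x\in V$ is the truncation with $i$ ones. The arrays obtained from $x$ by adding a $1$ at $(i,s(i-1),k)$ lie in one stratum and converge to $x$ as $k\to\infty$. One of them therefore lies in $V$, and we let $s(i)$ be that $k$.

The truncations converge to $a(s)$ within one stratum. Hence $\overline V$ meets $A$, and Ω is not regular. ∎

## 3. The graded space of a group

Fix a Cayley graph of $G$. Write $|g|=d(e,g)$ and $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$, omitting the subscript when $x=e$. Paths are edge paths, $|p|$ is the length of $p$, and vertices of a path are counted with multiplicity. Additive constants are non-negative integers. A **$(K,A)$-path** is a path in which every subpath, from $x$ to $y$ say, has length at most $Kd(x,y)+A$.

**Definition.** A path $\alpha$ is **$(\varepsilon,C)$-recurrent** if, for every finite subpath $\sigma$ and every path $p$ with the same endpoints as $\sigma$,
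$$\#\{\text{vertices of }\sigma\text{ at distance}>C\text{ from }p\}\le\varepsilon(|\sigma|+|p|)+C.$$

The property passes to subpaths, reversals, translates and pointwise limits. A path of length at most $C$ is $(0,C)$-recurrent. Put
$$\kappa=1/120,\qquad \varepsilon_i=2^{-i}/1000 .$$

**Lemma 3.1.** *Let $\alpha$ be a finite $(\varepsilon,C)$-recurrent $(2,A)$-path, and let $\beta$ be a $(K,A)$-path with the same endpoints, where $K\geq1$. If $\varepsilon\le1/(40K)$, their Hausdorff distance is bounded in terms of $K,A,C$.*

*Proof.* Let $x\in\alpha$ be a vertex at maximal distance $r$ from $\beta$. Let $\sigma$ be the subpath extending $4r+A$ steps on each side of $x$, truncated at the ends of $\alpha$. Each end of $\sigma$ lies on $\beta$ or is at distance at least $2r$ from $x$.

Join the ends of $\sigma$ to $\beta$ by shortest paths, and connect these along $\beta$. This gives a path $p$ with $d(x,p)\ge r$ and $|\sigma|+|p|\le2K(10r+3A)$. At least $r-C$ vertices of $\sigma$ are at distance more than $C$ from $p$. Hence $r-C\le(10r+3A)/20+C$, so $r\le4C+A$.

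Now project the vertices of $\alpha$ to nearest vertices of $\beta$, sending ends to ends. Consecutive projections bound subpaths of length at most $K(2r+1)+A$, and these subpaths cover $\beta$. ∎

**Lemma 3.2.**

(a) *Suppose that a $(2,A)$-path is the concatenation of an $(\varepsilon,C)$-recurrent path and an $(\varepsilon',C)$-recurrent path. Then it is $(\varepsilon+\varepsilon',C')$-recurrent, with $C'=C'(A,C)$.*

(b) *Let $\gamma,\gamma'$ be geodesics starting within $D$ of each other, with $\gamma'\subset N_D(\gamma)$. If $\gamma$ is $(\varepsilon,C)$-recurrent and $\varepsilon\le1$, then $\gamma'$ is $(\varepsilon,C')$-recurrent, with $C'=C'(C,D)$.*

*Proof.* (a) Let $\sigma=\sigma_1\sigma_2$ be a subpath through the junction, and let $p$ have the same endpoints. Apply recurrence to $\sigma_1$ and $p\cup\sigma_2$, and to $\sigma_2$ and $p\cup\sigma_1$. Both loops have length $|\sigma|+|p|$. At most $2C+A+1$ vertices of each $\sigma_i$ are within $C$ of the other one. Add the estimates.

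(b) We have $d(\gamma(t),\gamma'(t))\le3D$ whenever both are defined. On this common interval, a path joining $\gamma'(s)$ to $\gamma'(t)$ extends by two connectors of length at most $3D$ to a path joining $\gamma(s)$ to $\gamma(t)$. So this part of $\gamma'$ is $(\varepsilon,C+6D)$-recurrent. The rest of $\gamma'$ has length at most $2D$, and (a) applies. ∎

We use the following standard fact. If $o$ is a vertex of a geodesic $\gamma$ closest to $x$, then $[x,o]$ followed by a subsegment of $\gamma$ starting at $o$ is a $(3,0)$-path.

**Lemma 3.3.** *For each $C$ there are $D,C'$ with the following property. Let $\alpha,\beta$ be geodesics from $x$ to $y,z$ that are $(\varepsilon,C)$- and $(\varepsilon',C)$-recurrent, where $0\le\varepsilon,\varepsilon'\le\kappa$. Let $\gamma$ be any geodesic from $y$ to $z$. Then:*

(a) *$\gamma\subset N_D(\alpha\cup\beta)$, and $\gamma$ is $(\varepsilon+\varepsilon',C')$-recurrent;*

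(b) *$d(\alpha(t),\beta(t))\le D$ for integers $0\le t\le(y|z)_x$, and $d(x,\gamma)\le(y|z)_x+D$.*

*Proof.* Let $o\in\gamma$ be closest to $x$. By Lemma 3.1 there is $D_0=D_0(C)$ such that
$$[x,o]\cup\gamma[o,y]\subset N_{D_0}(\alpha),\qquad [x,o]\cup\gamma[o,z]\subset N_{D_0}(\beta).$$
Apply Lemma 3.2(b) to the two parts of $\gamma$, starting from $y$ and from $z$, and then apply Lemma 3.2(a). This gives (a).

The triangle inequality gives $(y|z)_x\le d(x,o)\le(y|z)_x+2D_0$. For $t\le d(x,o)$, both $\alpha(t)$ and $\beta(t)$ are within $2D_0$ of the point of $[x,o]$ at time $t$. So $D=4D_0$ works. ∎

Let $G(\varepsilon,C)$ be the set of elements joined to $e$ by an $(\varepsilon,C)$-recurrent geodesic. It is closed under inversion and contains the ball of radius $C$. Let $\varepsilon,\varepsilon'\le\kappa$. By Lemma 3.3, *every* geodesic from $e$ to an element of $G(\varepsilon,C)$ is $(\varepsilon,C')$-recurrent, and
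$$G(\varepsilon,C)\,G(\varepsilon',C)\subset G(\varepsilon+\varepsilon',C'), \tag{3.1}$$
$$(x|z)\ge\min\{(x|y),(y|z)\}-D-1\qquad\text{for }x,y,z\in G(\kappa,C). \tag{3.2}$$

For $0<\varepsilon\le\kappa$, let $R(\varepsilon,C)$ be the compact space of $(\varepsilon,C)$-recurrent geodesic rays from $e$, with the topology of pointwise convergence. Let $X(\varepsilon,C)$ be the set of their asymptotic classes, with the quotient topology. The group $G$ acts on the set of asymptotic classes of all geodesic rays.

**Lemma 3.4.** *For each $C$ there are $D,C'$ such that the following hold for $0<\varepsilon\le\kappa$.*

(a) *All geodesic rays from $e$ representing a given $\xi\in X(\varepsilon,C)$ are $(\varepsilon,C')$-recurrent. Any two of them are within $D$ of each other at all times.*

(b) *$X(\varepsilon,C)$ is compact and metrizable. For each $t$, rays of $R(\varepsilon,C)$ with sufficiently close classes are within $D$ at time $t$. Conversely, let $\alpha_n,\beta_n\in R(\varepsilon,C)$. If $d(\alpha_n(t_n),\beta_n(t_n))$ is bounded for some $t_n\to\infty$, then the distance between $[\alpha_n]$ and $[\beta_n]$ tends to $0$.*

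(c) *Let $g\in G(\varepsilon',C)$, where $\varepsilon'\geq0$ and $\varepsilon+\varepsilon'\le\kappa$. Then $g$ maps $X(\varepsilon,C)$ continuously into $X(\varepsilon+\varepsilon',C')$. If $\rho\in R(\varepsilon,C)$ satisfies $(g^{-1}|\rho(t))\le E$ for all $t$, then $g[\rho]$ is represented by a ray of $R(\varepsilon+\varepsilon',C')$ passing within $E+D$ of $g$.*

*Proof.* (a) Let $\alpha\in R(\varepsilon,C)$ and let $\beta$ be an asymptotic ray from $e$. Let $o_T\in\beta$ be closest to $\alpha(T)$. Apply Lemma 3.1 to $\alpha[0,T]$ and $\beta[e,o_T]\cup[o_T,\alpha(T)]$. Since $o_T\to\infty$, the ray $\beta$ lies in a neighbourhood of $\alpha$ whose radius depends only on $C$. Now use Lemma 3.2(b).

(b) By (a), being asymptotic is a closed relation on $R(\varepsilon,C)$. So the quotient is compact and metrizable. The second claim follows from (a) and compactness. For the third, Lemma 3.3(b) shows that $\alpha_n$ and $\beta_n$ are uniformly close on longer and longer initial segments. Their limits along any common subsequence are therefore asymptotic.

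(c) Apply Lemma 3.3 to the triangles with vertices $g,e,g\rho(t)$, and let $\gamma$ be a subsequential limit of the sides $[e,g\rho(t)]$. Then $\gamma\in R(\varepsilon+\varepsilon',C')$, and $d(\gamma(t),g\rho(t))$ is bounded in terms of $C$ and $|g|$. If $\rho_n\to\rho$, every subsequential limit of the corresponding rays $\gamma_n$ is thus asymptotic to $g\rho$. This proves continuity. The last claim follows from Lemma 3.3(b), since $(e|g\rho(t))_g=(g^{-1}|\rho(t))$. ∎

Define a graded space $X=X(G)$ by taking as charts the sets $X(\varepsilon,C)$ with $0<\varepsilon<\kappa/4$, and putting
$$\mu_i(\xi)=\inf\{C:\xi\in X(\varepsilon_i,C)\}.$$
The sublevel sets of $\mu_i$ are charts, so $\mu_i$ is lower semicontinuous. The strata are $X_f=\bigcap_iX(\varepsilon_i,f(i))$.

**Lemma 3.5.** *A family of geodesics has a common Morse gauge if and only if there is $f$ such that all its members are $(\varepsilon_i,f(i))$-recurrent for all $i$. Consequently $|X(G)|=\partial_*G$, and the sets $X_f$ and the Morse strata are mutually cofinal.*

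*Proof.* Suppose $f$ exists. A quasi-geodesic with endpoints on a member $\gamma$ is at bounded Hausdorff distance from a $(K,A)$-path with endpoints on $\gamma$, with all constants depending only on the quasi-geodesic constants. Apply Lemma 3.1 with $\varepsilon_i\le1/(40K)$.

Conversely, the subsegments $\sigma$ of $M$-Morse geodesics have a common Morse gauge [L, Lemma 3.1]. Let $\pi$ be nearest-point projection to $\sigma$. By [ACGH, Theorem 1.4] there is a sublinear function $\varphi$, depending only on $M$, such that
$$d(x,y)\le d(x,\sigma)\ \Longrightarrow\ \operatorname{diam}(\pi(x)\cup\pi(y))\le\varphi(d(x,\sigma)).$$
Given $\varepsilon>0$, choose $B$ with $\varphi(r)\le\varepsilon r$ for $r>B$.

Let $p$ have the same endpoints as $\sigma$. Walk along $p$ as follows. From a vertex at distance $r$ from $\sigma$, take a *short step* of one edge if $r\le B$, and a *long step* of $r$ edges otherwise. Choose a projection of each stopping point. The half-open intervals between consecutive projections cover all of $\sigma$ except its initial vertex.

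Intervals coming from short steps lie within $3B+2$ of $p$. Those coming from long steps contain at most $\varepsilon|p|$ vertices in total. So $M$-Morse geodesics are $(\varepsilon,3B+2)$-recurrent.

Finally, a subset of $\partial_*G$ is open exactly when, for every $M$, its preimage in the space of $M$-Morse rays from $e$ is open. By Lemma 3.4, the space of all rays from $e$ to $X_f$ is compact and has $X_f$ as a quotient. These two families of spaces of rays are mutually cofinal, so they define the same topology. ∎

Call a subset of $G$ **uniformly Morse** if for each $i$ it lies in some $G(\varepsilon_i,C)$. Lemmas 3.3 and 3.4 give the following two facts.

* **(T1)** If $\{g_n\}$ is uniformly Morse, then $(\xi_n)$ is tempered if and only if $(g_n\xi_n)$ is.
* **(T2)** If $(\xi_n)$ is tempered and $g_n$ lies within a fixed distance of a ray from $e$ to $\xi_n$, then $\{g_n\}$ is uniformly Morse.

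## 4. Property (Z)

**Proposition 4.1.** *If all strata of $X(G)$ are totally disconnected, then $X(G)$ satisfies (Z).*

*Proof.* Fix $f$ and put $Z_n=\bigcap_{i\le n}X(\varepsilon_i,f(i))$. This piece contains $X_f$, and only countably many such pieces arise as $f$ and $n$ vary. So it suffices to show that some $Z_n$ is totally disconnected.

Suppose not. Then each $Z_n$ contains a continuum $K_n$ with two distinct points $[\alpha_n],[\beta_n]$, where $\alpha_n,\beta_n\in R(\varepsilon_0,f(0))$. Let $D$ be the constant of Lemma 3.3 for $f(0)$. Let $t_n$ be the first integer with $d(\alpha_n(t_n),\beta_n(t_n))>D$, and put $g_n=\alpha_n(t_n)$.

By Lemma 3.4(a) and (c), there is $f'$, independent of $n$, such that the continuum $g_n^{-1}K_n$ lies in $X(2\varepsilon_i,f'(i))$ for all $i\le n$. Pass to a subsequence along which these continua converge in the Hausdorff metric of $X(2\varepsilon_0,f'(0))$. The limit $K$ is a continuum contained in every $X(2\varepsilon_i,f'(i))$. Since $2\varepsilon_{i+1}=\varepsilon_i$, it lies in a stratum.

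The rays $g_n^{-1}\alpha_n[t_n,\infty)$ and $g_n^{-1}\beta_n[t_n,\infty)$ start within $D+2$ of $e$. Along a further subsequence, they have fixed starting points and converge to rays $\alpha,\beta$. By Lemma 3.4(c), both $[\alpha]$ and $[\beta]$ lie in $K$.

If $\alpha$ and $\beta$ were asymptotic, we would have $(\alpha_n(t_n+s)\,|\,\beta_n(t_n+s))\ge t_n$ for some large $s$ and $n$. Lemma 3.3(b) would then contradict the choice of $t_n$. So $K$ is a non-degenerate continuum in a stratum, which is impossible. ∎

## 5. Embedding $Q$

**Lemma 5.1.** *If an orbit $G\xi$ lies in some $X(\kappa/2,C)$, then $G$ is hyperbolic. If a point of some $X(\kappa/2,C)$ has finite orbit, then $G$ is virtually cyclic.*

*Proof.* Let $g\in G$. There are $(\kappa/2,C)$-recurrent rays $\alpha$ from $e$ and $\beta$ from $g$, both representing $\xi$. Say $d(\alpha(t),\beta(t))\le B$ for all $t$.

These rays come within $C$ of each other. Otherwise, closing up $\alpha[0,T]$ with $\beta[0,T]$ and two connectors would give
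$$T-2(B+C)-1\le\kappa(T+B)+C$$
for all $T$, which is false. By (3.1), it follows that $g\in G(\kappa,C')$ with $C'$ independent of $g$. So (3.2) holds on all of $G$, and $G$ is hyperbolic.

A finite orbit lies in some $X(\kappa/2,C')$ by Lemma 3.4(c). A hyperbolic group with a finite orbit in its boundary is virtually cyclic. ∎

**Lemma 5.2.** *Suppose $G$ is not virtually cyclic. For each $C$ there is $E$ such that, for all $h,y,y'\in G(\kappa/2,C)$, some $u$ with $|u|\le E$ satisfies $(y|uh)\le E$ and $(y'|uh)\le E$.*

*Proof.* Otherwise, take counterexamples $h_n,y_n,y'_n$ for $E=n$. Taking $u=e$ shows that $|h_n|>n$. Pass to a subsequence along which recurrent geodesics $[e,h_n]$ converge to a ray $\rho$, and recurrent geodesics $[e,y_n]$ and $[e,y_n']$ converge to segments or rays.

Fix $u\in G$. For infinitely many $n$ we have, say, $(y_n|uh_n)>n$. By Lemma 3.3, the geodesic $[e,uh_n]$ stays close to $u[e,h_n]$, and it stays close to $[e,y_n]$ up to time $n$. The constants do not depend on $n$. So $u\rho$ is asymptotic to the limit of $[e,y_n]$. Thus the orbit of $[\rho]$ has at most two points, contradicting Lemma 5.1. ∎

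Let $Q^N\subset Q$ be the set of arrays that vanish whenever $i<N$. Shifting the index $i$ gives a graded embedding of $Q$ onto $Q^N$.

**Proposition 5.3.** *Suppose that $G$ is not virtually cyclic and has a Morse ray $\lambda$ from $e$. Let $f\in\mathbb N^{\mathbb N}$, and let $w_{ij}\in G$ ($i,j\in\mathbb N$) satisfy $w_{ij}\in G(\varepsilon_l,f(l))$ whenever $l\le i$. For every $0<\eta<\kappa/4$ there are $N,C$ and a topological embedding $\theta:Q^N\to X(\eta,C)$ such that:*

(a) *$\theta$ maps tempered sequences to tempered sequences;*

(b) *for all $l,c$ there is $c'$ such that, if $\theta(q)\in X(\varepsilon_{l+1},c)$ and $q(i,j,k)=1$, then $w_{ij}\in G(\varepsilon_l,c')$.*

*Proof.* We concatenate blocks whose lengths grow so fast that only two blocks matter at any scale.

**Step 1: the blocks.** Enumerate $\mathbb N^3$ as $(i_n,j_n,k_n)$, $n\ge1$, and write $q(n)$ for the $n$-th coordinate of $q$. For integers $\ell_n$ to be chosen, put
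$$h_n^0=\lambda(\ell_n),\qquad h_n^1=w_{i_nj_n}\lambda(\ell_n).$$
These elements lie in a set $Y=G(2\varepsilon_0,C_0)$ independent of the $\ell_n$. Let $E_0$ be given by Lemma 5.2 for $C_0$. Choose $C_1$ so that $uY\subset G(2\varepsilon_0,C_1)$ whenever $|u|\le E_0$. Let $E_1$ be given by Lemma 5.2 for $C_1$.

Given $q(1),\dots,q(n-1)$, put $y=(h_{n-1}^{q(n-1)})^{-1}$, or $y=e$ if $n=1$. First choose
$$b^0=u_0h_n^0\quad\text{with }|u_0|\le E_0,\ (y|b^0)\le E_0.$$
Then choose
$$b^1=u_1h_n^1\quad\text{with }|u_1|\le E_1,\ (y|b^1)\le E_1,\ (b^0|b^1)\le E_1.$$
Set $b_n(q)=b^{q(n)}$. This depends only on the first $n$ coordinates of $q$. All blocks lie in a single set $G(2\varepsilon_0,C_2)$. For a constant $E$ we have
$$(b_{n-1}(q)^{-1}\,|\,b_n(q))\le E, \tag{5.1}$$
$$(b_n(q)\,|\,b_n(q'))\le E\quad\text{if $q,q'$ first differ at }n. \tag{5.2}$$
The difference between $|b_n(q)|$ and $\ell_n$ is at most $E_0+E_1+|w_{i_nj_n}|$. So we can choose the $\ell_n$ such that, for all $q$,
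$$|b_n(q)|\ge n,\qquad \sum_{m<n}|b_m(q)|\le\frac{|b_n(q)|}{4n}. \tag{5.3}$$
Put $x_n(q)=b_1(q)\cdots b_n(q)$. Let $\alpha_q$ be the concatenation of geodesics $\beta_n=[x_{n-1}(q),x_n(q)]$. All constants below are independent of $q$.

**Step 2: $\alpha_q$ is a $(2,4E)$-path. If all blocks of $q$ lie in $G(\varepsilon,C)$, with $0<\varepsilon\le\kappa$, then $\alpha_q$ is $(3\varepsilon,C')$-recurrent for some $C'=C'(\varepsilon,C)$.**

A subpath not contained in a single block has the form $\sigma=\sigma_0\sigma_1\sigma_2$. Here $\sigma_2$ is an initial segment of some $\beta_{n+1}$, $\sigma_1$ is a terminal segment of $\beta_n$, and $\sigma_0$ is trivial unless $\sigma_1=\beta_n$. By (5.3), $|\sigma_0|\le|\sigma|/(4n)$. By (5.1), the ends of $\sigma$ are at distance at least
$$|\sigma|-2|\sigma_0|-2E\ge|\sigma|/2-2E.$$
This proves the first claim.

By Lemma 3.2(a), $\sigma_1\sigma_2$ is $(2\varepsilon,C_3)$-recurrent, with $C_3$ depending only on $C$ and $E$. Given a path $p$ with the same ends as $\sigma$, apply this to $p\cup\sigma_0$. The number of vertices of $\sigma$ at distance more than $C_3$ from $p$ is then at most
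$$2\varepsilon(|\sigma|+|p|)+C_3+(2C_3+4E+1)+|\sigma_0|.$$
If $1/(4n)\le\varepsilon$, then $|\sigma_0|\le\varepsilon|\sigma|$. Otherwise $n$, and hence $|\sigma_0|$, is bounded in terms of $\varepsilon$. This proves the second claim.

**Step 3: passing to geodesics.** Step 2 always applies with $\varepsilon=2\varepsilon_0$, and $6\varepsilon_0<\kappa$. Let $\gamma_q$ be a subsequential limit of geodesics $[e,x_n(q)]$. By Lemma 3.1, it is within a fixed Hausdorff distance $D_1$ of $\alpha_q$.

Let $\sigma'$ be a subsegment of $\gamma_q$. Choose a subpath $\sigma$ of $\alpha_q$ whose ends are within $D_1$ of those of $\sigma'$. Then $|\sigma|\le2|\sigma'|+4D_1+4E$. By Lemma 3.1 again, $\sigma$ and $\sigma'$ are within a fixed Hausdorff distance $D_2$.

Extend a path $p'$ joining the ends of $\sigma'$ to a path $p$ joining the ends of $\sigma$, using connectors of length at most $D_1$. A vertex of $\sigma'$ at distance more than $C'+D_1+D_2$ from $p'$ is within $D_2$ of a vertex of $\sigma$ at distance more than $C'$ from $p$. Each vertex of $\sigma$ accounts for at most $2D_2+1$ vertices of $\sigma'$. Put $\Lambda=6(2D_2+1)$. By Step 2, if all blocks of $q$ lie in $G(\varepsilon,C)$, then $\gamma_q$ is $(\Lambda\varepsilon,C'')$-recurrent, with $C''=C''(\varepsilon,C)$.

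Now suppose $\mu_i(q)\le c$ for all $i<l$. Each $w_{ij}$ used in a block of $q$ either has $i\ge l$, and so lies in $G(\varepsilon_l,f(l))$, or is one of the finitely many with $i<l$ and $j\le c$. By (3.1), the blocks of $q$ lie in a set $G(2\varepsilon_l,C)$ depending only on $l$ and $c$. Thus there are constants $C(l,c)$ such that
$$\mu_i(q)\le c\text{ for all }i<l\ \Longrightarrow\ \gamma_q\text{ is }(2\Lambda\varepsilon_l,C(l,c))\text{-recurrent}. \tag{5.4}$$

**Step 4: the embedding.** Choose $N_1$ with $2\Lambda\varepsilon_{N_1}\le\eta$, and put $C=C(N_1,0)$. For $N\ge N_1$, the formula $\theta(q)=[\gamma_q]$ defines a map $Q^N\to X(\eta,C)$. It satisfies (a) by (5.4). If $q,q'$ agree in their first $n$ coordinates, both rays pass within $D_1$ of $x_n(q)$. So $\theta$ is continuous by Lemma 3.4(b).

Suppose $\theta(q)=\theta(q')$, where $q,q'$ first differ at $n$. By Lemma 3.4(a), the points $x=x_{n-1}(q)$, $y=x_n(q)$ and $y'=x_n(q')$ lie within a constant $D_3$ of $\gamma_q$, with $D_3$ independent of $N$. By (5.3), both $|y|$ and $|y'|$ are at least $|x|+n/2$. If $n\ge4D_3$, the points of $\gamma_q$ near $y$ and $y'$ therefore both come after the point near $x$. Then
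$$(y|y')_x\ge\min\{d(x,y),d(x,y')\}-3D_3\ge n-3D_3.$$
By (5.2), $n\le E+4D_3$. For large $N$, all arrays in $Q^N$ vanish in these first coordinates. So $\theta$ is injective for large $N$.

Finally, suppose $\theta(q)\in X(\varepsilon_{l+1},c)$. The ray $\gamma_q$ passes within $D_1$ of every $x_n(q)$. By Lemma 3.4(a) and (3.1), all blocks of $q$ lie in a set $G(\varepsilon_{l+1},c_1)$ depending only on $l$ and $c$. If $q(n)=1$, then $w_{i_nj_n}=u_1^{-1}b_n(q)\lambda(\ell_n)^{-1}$. Now (b) follows from (3.1). ∎

For a finite sequence $\tau=(\tau_0,\dots,\tau_n)$, put $G_\tau=\bigcap_{l\le n}G(\varepsilon_l,\tau_l)$. Consider the condition

$(*)$ *There is $f\in\mathbb N^{\mathbb N}$ such that none of the sets $G_{(f(0),\dots,f(n))}$ is uniformly Morse.*

**Proposition 5.4.** *If $(*)$ fails, some countable family of strata is cofinal. If $(*)$ holds, then $G$ is not hyperbolic, and for every $0<\eta<\kappa/4$ there is a graded embedding of $Q$ into some $X(\eta,C)$.*

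*Proof.* Suppose $(*)$ fails. For each of the countably many uniformly Morse sets $G_\tau$, the rays from $e$ with all vertices in $G_\tau$ represent points of a single stratum. Given any stratum $X_f$, Lemma 3.4(a) provides $f'$ such that all vertices of rays from $e$ to $X_f$ lie in $G_{(f'(0),\dots,f'(n))}$ for every $n$. One of these sets is uniformly Morse. So $X_f$ lies in one of our countably many strata.

Suppose $f$ witnesses $(*)$. Then $G$ is not hyperbolic, by Lemma 3.5. The sets $G_{(f(0),\dots,f(n))}$ are infinite, so we can choose $g_n$ in the $n$-th one with $|g_n|\to\infty$. A subsequential limit of geodesics $[e,g_n]$ is a Morse ray, by Lemmas 3.3 and 3.5.

For each $i$ there is $l(i)$ such that we can choose
$$w_{ij}\in G_{(f(0),\dots,f(i))}\setminus G(\varepsilon_{l(i)},j)\qquad\text{for all }j.$$
Take $\theta$ from Proposition 5.3. By part (b), a bound on $\mu_{l(i)+1}(\theta(q))$ gives a bound on $\mu_i(q)$. Together with part (a), this shows that $\theta$ is a graded embedding of $Q^N$. Precompose it with the shift $Q\to Q^N$. ∎

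## 6. Property (I)

Here we use the translation idea of [Z1].

**Proposition 6.1.** *If $(*)$ holds, then $X(G)$ satisfies (I).*

*Proof.* Let $L=X(\varepsilon,C)$ and the sets $V_m\subset L$ be given. Choose $\eta>0$ with $\varepsilon+\eta<\kappa/4$. Take a graded embedding $\theta:Q\to X(\eta,C_1)$ from Proposition 5.4.

**Two copies of $Q$.** By Lemma 3.4(c), $G(\varepsilon,C)\cdot L$ lies in a compact set $L^+=X(2\varepsilon,C')$. Since $G$ is not hyperbolic, Lemma 5.1 gives $u\in G$ with $u\theta(0)\notin L^+$. By Lemma 3.4(c) and (T1), $u\theta$ is a graded embedding into some $X(\eta,C_2)$. It maps a neighbourhood of $0\in Q$ into the complement of $L^+$.

Apply Lemma 2.2(b) at two distinct points of $Q_0$ in the interior of this neighbourhood. We obtain graded embeddings
$$\theta_0,\theta_1:Q\to X(\eta,C_2)\setminus L^+$$
with disjoint images. Since $G(\varepsilon,C)$ is closed under inversion,
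$$g\theta_a(Q)\cap L=\emptyset\qquad\text{for all }g\in G(\varepsilon,C),\ a\in\{0,1\}. \tag{6.1}$$

**One copy does not backtrack.** Let $Y_a$ be the set of vertices on rays of $R(\eta,C_2)$ representing points of $\theta_a(Q)$. The products $(y_0|y_1)$, with $y_a\in Y_a$, are bounded. Otherwise Lemmas 3.3(b) and 3.4(b) would put the two disjoint compact images at distance zero. By (3.2), there is $E$ such that each $g\in G(\varepsilon,C)$ has an index $a(g)\in\{0,1\}$ with
$$(g^{-1}|y)\le E\qquad\text{for all }y\in Y_{a(g)}. \tag{6.2}$$

**The maps $\psi_m$.** By Lemma 3.4(b), there are $t_m\to\infty$ such that all rays of $R(\varepsilon,C)$ to points of $V_m$ are within $D$ of each other at time $t_m$. Let $g_m\in G(\varepsilon,C)$ be the vertex at time $t_m$ on one of them. Put
$$\psi_m=g_m\,\theta_{a(g_m)}.$$
By Lemma 3.4(c) and (6.1), these are embeddings into $L'\setminus L$ for a single chart $L'=X(\varepsilon+\eta,C_3)$ with $C_3\ge C$.

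By (6.2) and Lemma 3.4(c), every point of $\psi_m(Q)$ is represented by a ray of $R(\varepsilon+\eta,C_3)$ passing within a fixed distance of $g_m$. The same holds for every point of $V_m$. Since $|g_m|\to\infty$, Lemma 3.4(b) gives (I1).

If $(\psi_{m_n}(q_n))$ is tempered, then $\{g_{m_n}\}$ is uniformly Morse by (T2). By (T1), the sequence $(\theta_{a(g_{m_n})}(q_n))$ is tempered, and hence so is $(q_n)$. This is (I2).

Under either hypothesis of (I3), the set $\{g_{m_n}\}$ is uniformly Morse: either it is a single element, or (T2) applies to $(v_n)$. So (T1) gives (I3). ∎

## 7. Proofs of the theorems

**Proof of Theorem B.** Apply Proposition 5.3 with all $w_{ij}=e$. By part (a), $\theta$ embeds the Cantor set $Q^N\cap Q_0$ in a single stratum. Strata are subspaces of $\partial_*G$. ∎

**Proof of Theorem C.** If $(*)$ fails, Proposition 5.4 shows that $\partial_*G$ is the direct limit of an increasing sequence of compact Hausdorff strata. Such a space is normal and Lindelöf, hence paracompact.

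If $(*)$ holds, Proposition 5.4 and Lemma 2.1 give a closed embedding $\Omega\to\partial_*G$. Regularity and σ-compactness pass to closed subspaces. By Lemma 2.5, $\partial_*G$ has neither property. ∎

**Proof of Theorem A.** If $(*)$ holds, then $X(G)$ satisfies (Z) and (I) by Propositions 4.1 and 6.1. So $\partial_*G\cong\Omega$ by Theorem 2.4.

If $(*)$ fails, then $\partial_*G$ is σ-compact. By Theorem B it is empty, has two points, or contains a Cantor set. In the last case, the theorem of [CCS] quoted in the introduction applies.

The five spaces are distinguished by cardinality, compactness and σ-compactness. The first four are realised by $\mathbb Z^2$, $\mathbb Z$, $F_2$ and $\mathbb Z^2*\mathbb Z$ [CCS, Theorem 1.1 and its proof]. The fifth is realised in the next section. ∎

## 8. A group with Morse boundary Ω

**Proposition 8.1.** *Let $w_l=(ba^l)^lb$ and*
$$G=\langle a,b,t\mid [t,w_l]=1\ \ (l\ge4)\rangle.$$
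*Then $\partial_*G\cong\Omega$.*

*Proof.* It suffices to verify $(*)$ and to show that the strata are totally disconnected.

The group $G$ is the HNN extension of the free group $F=\langle a,b\rangle$ in which $t$ centralises $H=\langle w_l:l\ge4\rangle$. The retraction $G\to F$ killing $t$ and the $t$-exponent sum $G\to\mathbb Z$ are both $1$-Lipschitz. In particular, the Cayley tree of $F$ is isometrically embedded.

**Step 1: rectangles.** Let $u$ be a prefix of the reduced word of $h\in H$, and suppose $u\in G(\varepsilon,C)$ with $\varepsilon\le\kappa$. We claim that
$$|u|\le4\varepsilon|h|+C'',\qquad C''=C''(C). \tag{8.1}$$
The segment $\sigma$ labelled $u$ is $(\varepsilon,C')$-recurrent, and we may assume $|h|>C'$. Let $p$ be its complement in the loop $h\,t^{|h|}h^{-1}t^{-|h|}$. The two Lipschitz maps show that a vertex of $\sigma$ at distance more than $C'$ from both ends of $\sigma$ is at distance more than $C'$ from $p$. So $|u|-2C'-1\le4\varepsilon|h|+C'$, which proves (8.1).

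Taking $u=h$, we see that $H\cap G(\kappa,C)$ is finite for every $C$.

**Step 2: condition $(*)$.** For $n\ge1$ and $j\ge4$, let $u_{n,j}=(ba^j)^{\lfloor j/n\rfloor}$. This is a prefix of $w_j$, and $|u_{n,j}|/|w_j|\to1/n$ as $j\to\infty$. By (8.1), for each $n$ the set $\{u_{n,j}:j\ge4\}$ is not uniformly Morse. So $(*)$ follows from the next claim, by taking $f(i)=C(\varepsilon_i)$.

*Claim. For each $\varepsilon>0$ there is $C=C(\varepsilon)$ such that $u_{n,j}\in G(\varepsilon,C)$ for all $n\ge8/\varepsilon$ and all $j$.*

Write a non-trivial $h\in H$ as a reduced product of the generators $w_m^{\pm1}$, and let $l$ be the largest index used. Cancellation affects at most the outermost $b$-letter and the outermost $a$-syllable at each end of a factor. Hence $|h|\ge(l-2)(l+1)\ge l^2/2$, and all $a$-syllables of $h$ have length at most $l$.

Let $v$ be a common subword of $h$ and $u_{n,j}^{\pm1}$. If $l\ge j$, then $|v|\le2j^2/n\le4|h|/n$. If $l<j$, then $v$ does not contain $a^{\pm j}$. It therefore contains at most one $b$-letter, so $|v|\le2l+1\le2\sqrt{2|h|}+1$. Thus there is $C=C(\varepsilon)\ge1$ such that
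$$|v|+1\le\varepsilon|h|\qquad\text{whenever }n\ge8/\varepsilon\text{ and }|h|>C. \tag{8.2}$$

Let $\sigma$ be a subsegment of the tree geodesic $[e,u_{n,j}]$, and let $p$ be a path in $G$ with the same ends. Let $g_0,\dots,g_m$ be the successive vertices of $p$ that lie in $F$. By the Bass–Serre tree structure, consecutive ones are adjacent in $F$ or satisfy $g_s^{-1}g_{s+1}\in H$.

The tree geodesics $[g_s,g_{s+1}]$ cover $\sigma$ and have total length at most $|p|$. A vertex of $\sigma$ at distance more than $C$ from $p$ lies on one of them of length more than $C$. By (8.2), there are at most $\varepsilon|p|$ such vertices. This proves the claim.

**Step 3: the strata are totally disconnected.** We use a Bass–Serre tree argument of the kind in [CCS, FK]. A *wall* is a set of edges $\{(gh,ght):h\in H\}$. Walls correspond to edges of the Bass–Serre tree, and each separates the Cayley graph into two sides. A geodesic crosses each wall at most once. Otherwise it would have a subpath that contains $t$-letters and represents an element of $H$, and deleting those letters would shorten it.

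Let $K$ be a continuum in a stratum, and let $R$ be the compact space of all rays from $e$ to $K$. By (3.1) and the finiteness statement in Step 1, for each $r$ there is $T(r)$ with the following property: any two vertices on rays of $R$ that lie within $r$ of the same wall are at distance at most $T(r)$.

Fix a wall. Every ray of $R$ eventually leaves each neighbourhood of it, so asymptotic rays end on the same side. Also, all crossings of this wall by rays of $R$ occur before a fixed time. The rays crossing it therefore form a clopen subset of $R$ that is a union of asymptotic classes. Since $K$ is connected, all rays of $R$ cross the same walls.

If they cross infinitely many walls, any two of them come within $T(0)$ of each other arbitrarily far out. They are then asymptotic by Lemma 3.4(b), so $K$ is a point.

If they cross finitely many walls, then after a fixed time they all lie in one coset $gF$. Sending a ray to its end in the tree $gF$ gives a continuous injection of $K$ into a Cantor set. Again $K$ is a point. ∎
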